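\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\U}{U}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\HH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Constantly curved minimal two-spheres in $\U(3)$]
{A short proof of the rigidity of constantly curved minimal two-spheres in $\U(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R. Pacheco and M. U. Rehman showed that a constantly curved minimal immersion $S^2\to\U(3)$ of uniton number two, whose associated plane curve is totally unramified, comes from the first Gauss map of the Veronese conic. Their proof solves a polynomial system in six parameters with computer algebra. We give a short proof by hand. The idea is to place the origin of $S^2$ at a zero of one Pl\"ucker coordinate, after which only two positive parameters remain. The same normalization shows that the unramifiedness hypothesis can be dropped.
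\end{abstract}

\maketitle

\section{Introduction}

This article concerns minimal two-spheres of constant curvature in the unitary group $\U(3)$. The model results on such surfaces are due to E. Calabi, who classified the holomorphic ones in $\CP^n$ \cite{Calabi53} and the minimal ones in round spheres \cite{Calabi67}. S. Bando and Y. Ohnita \cite{BO} and J. Bolton et al. \cite{Bolton} showed that the minimal ones in $\CP^n$ are the members of Veronese sequences. For recent work on hyperquadrics and quaternionic projective spaces, see Z. Jie and X. Jiao \cite{JJ1,JJ2}.

R. Pacheco and M. U. Rehman \cite{PR} studied the problem in unitary groups by means of the loop group theory of K. Uhlenbeck \cite{Uhlenbeck} and G. Segal \cite{Segal}. In $\U(3)$ the uniton number is one or two, and the difficulty lies in the second case. There the immersion determines a holomorphic curve $X_0$ in $\CP^2$. Their main result \cite[Theorem 5.5]{PR} states that, if $X_0$ is totally unramified, then the immersion is $S^1$-invariant and is congruent to the Cartan embedding of the first Gauss map $V_1^2$ of the Veronese conic. They express the curvature condition as an identity
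\[
\|f\|^2\,\|f\wedge f'\|^2+|q|^2=\mathrm{const}\cdot(1+z\bar z)^m,
\]
where $f$ is a quadratic lift of $X_0$ and $q$ is a polynomial. They then solve for the coefficients of $f$ by a long elimination in \emph{Mathematica}.

Our proof avoids the elimination. The function $q$ is a homogeneous coordinate of a nonconstant holomorphic curve, so it vanishes somewhere on $S^2$, and a rotation of the sphere moves that point to $z=0$. The terms of the identity that are free of $\bar z$ then say that a product of polynomials is constant. Hence every factor is constant, and this forces the components of $f$ to be monomials. It remains to compare one quartic polynomial with $(1+t)^m$.

In Section \ref{sec:reduction} we carry out this normalization, without any hypothesis on $X_0$. In Theorem \ref{thm:main} we deduce the result of Pacheco and Rehman. In Theorem \ref{thm:general}, which is not needed for that purpose, we remove their hypothesis. As far as we know, this stronger statement is new.

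No result of \cite{PR} is assumed in the proofs, but several ingredients come from there. Lemma \ref{lem:basic} contains the parts of \cite[Lemmas 3.1 and 5.2]{PR} that we need, with essentially the same arguments, and the identity above is theirs. Moreover, $q(0)=0$ occurs in \cite{PR} as a side case in the determination of $m$, where it is treated by setting $\bar z=0$ and noting that $q$ is a monomial. What we add is that this case can always be arranged, and that it settles the whole problem. Treating $z$ and $\bar z$ as independent variables goes back to \cite{Calabi53}. The relation $v'=pu'$ below is familiar from the canonical forms of F. Burstall and M. Guest \cite{BG}; see \cite[Example 1.10]{Guest}.

\section{Preliminaries}

We use the conventions of \cite{PR}. The group $\U(3)$ carries the metric $h(\xi,\eta)=\frac18\tr\xi\eta^*$. A minimal immersion $\psi:S^2\to\U(3)$ is conformal and harmonic for the complex structure that it induces. If $\frac12\psi^{-1}d\psi=A_zdz+A_{\bar z}d\bar z$, then $\psi^*h=\tr(A_zA_z^*)\,dzd\bar z$. Two immersions are \emph{unitarily congruent} if they agree up to a holomorphic reparametrization and multiplication on the left and right by constant unitary matrices.

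\subsection{Extended solutions}
We recall the standard facts from \cite{Uhlenbeck,Segal}. An \emph{extended solution} of $\psi$ is a smooth map $\Psi$ from $S^2$ to the group of based loops in $\U(3)$ such that
\begin{equation}\label{eq:ext}
\Psi^{-1}d\Psi=(1-\lambda^{-1})A_zdz+(1-\lambda)A_{\bar z}d\bar z,\qquad\lambda\in S^1.
\end{equation}
Its value $\Psi_{-1}$ at $\lambda=-1$ equals $\psi$ up to a constant left factor. Let $\HH_+\subset L^2(S^1,\C^3)$ be the closed span of the spaces $\lambda^j\C^3$, $j\ge0$. The bundle $W=\Psi\HH_+$ determines $\Psi$. By \eqref{eq:ext}, its sections are preserved by the operators $\lambda$, $\partial_{\bar z}$ and $\lambda\partial_z$.

The \emph{uniton number} of $\psi$ is the least $r$ for which some extended solution satisfies $\lambda^r\HH_+\subset W\subset\HH_+$. One has $r\le2$, and such an extended solution can be chosen \emph{normalized}, meaning that the fibres of $W$ span $\HH_+$.

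From now on $r=2$, and $W$ is normalized with $\lambda^2\HH_+\subset W\subset\HH_+$. Thus $W=X\oplus\lambda^2\HH_+$, where $X$ is a holomorphic subbundle of $S^2\times(\C^3\oplus\lambda\C^3)$. The spaces
\[
X_0=\{\xi\in\C^3:\xi+\lambda\eta\in X\text{ for some }\eta\in\C^3\},\qquad X_1=\{\eta\in\C^3:\lambda\eta\in X\}
\]
have constant dimension outside a finite set. They extend across this set to holomorphic subbundles of $S^2\times\C^3$, for which we keep the same names. If $X=X_0\oplus\lambda X_1$, then $\psi$ is \emph{$S^1$-invariant}, and
\begin{equation}\label{eq:inv}
\Psi_\lambda=\pi_{X_0}+\lambda\pi_{X_1\cap X_0^\perp}+\lambda^2\pi_{X_1^\perp},
\end{equation}
where $\pi_E$ denotes orthogonal projection onto $E$.

\subsection{Holomorphic curves}
The second fundamental form of a subbundle $E$ of a trivial bundle is $A'_E=\pi_E^\perp\partial_z|_E$. Suppose that $E$ has finite rank and that the columns of a matrix $Z$ form a local holomorphic frame of $E$. Then
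\begin{equation}\label{eq:plucker}
\tr A'_E(A'_E)^*=\tr\big((Z^*Z)^{-1}(Z')^*\pi_E^\perp Z'\big)=\partial_z\partial_{\bar z}\log\det Z^*Z,
\end{equation}
and $\det Z^*Z$ is the squared norm of the wedge product of the columns.

Let $f$ be a local holomorphic lift, without zeros, of a linearly full holomorphic curve in $\CP^2$. The \emph{osculating bundle} of the curve is spanned, at generic points, by $f$ and $f'$. The orthogonal complement of the curve in this bundle is its \emph{first Gauss map}. The curve is \emph{totally unramified} if its second fundamental form and that of its first Gauss map vanish nowhere; equivalently, $f\wedge f'\wedge f''$ never vanishes. We write $V_0^2=[1,\sqrt2z,z^2]$ for the Veronese conic and $V_1^2$ for its first Gauss map.

\section{Reduction to a polynomial identity}\label{sec:reduction}

Throughout this section, $\psi:S^2\to\U(3)$ is a minimal immersion of uniton number two, with $W$, $X$, $X_0$ and $X_1$ as above.

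\begin{lemma}\label{lem:basic}
The bundle $X_0$ is a linearly full curve in $\CP^2$, and $X_1$ is its osculating bundle. In particular, $X$ has rank $3$. For every local holomorphic section $\sigma$ of $\bigwedge^3X$ without zeros,
\begin{equation}\label{eq:metric}
\psi^*h=\partial_z\partial_{\bar z}\log\|\sigma\|^2\,dzd\bar z.
\end{equation}
\end{lemma}

\begin{proof}
Applying $\lambda$ and $\lambda\partial_z$ to a section of $X$ shows that $X_1$ contains the sections of $X_0$ and their derivatives. We have $X_1\ne\C^3$, for otherwise $\lambda\HH_+\subset W$ and the uniton number would be at most one. As $W$ is normalized, $X_0$ lies in no fixed proper subspace of $\C^3$. Hence $X_0$ is nonconstant, so it is not closed under differentiation. Therefore $0\ne X_0\subsetneq X_1\ne\C^3$, which gives the first two assertions.

For $\xi=\sum_{j\ge0}\lambda^j\xi_j\in\HH_+$, equation \eqref{eq:ext} gives $A'_W(\Psi\xi)=-\Psi\lambda^{-1}A_z\xi_0$. Since $\Psi$ acts unitarily, $A'_W$ and $A_z$ have the same Hilbert--Schmidt norm. Now $A'_W$ vanishes on $\lambda^2\HH_+$ and equals $A'_X$ on $X$, so \eqref{eq:metric} follows from \eqref{eq:plucker}.
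\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:normal}
Suppose that $\psi$ has constant curvature. Then there are a coordinate $z$ on $S^2\setminus\{\infty\}$, a unitary basis of $\C^3$, a positive integer $m$, and polynomials $u,v,p,s,q$ vanishing at $z=0$, such that $X_0=[1,u,v]$ and
\begin{gather}
u\ne0,\qquad p\ne0,\qquad v'=pu',\qquad s'=up',\label{eq:contact}\\
\Phi:=(1+|u|^2+|v|^2)(1+|p|^2+|s|^2)=(1+z\bar z)^m-|q|^2.\label{eq:identity}
\end{gather}
If $q=0$, then $X=X_0\oplus\lambda X_1$.
\end{lemma}

\begin{proof}
Near a generic point, $X$ has a frame $\xi+\lambda\eta,\ \lambda\xi,\ \lambda\xi'$, where $\xi$ spans $X_0$. Its wedge product is
\[
\xi\wedge\lambda\xi\wedge\lambda\xi'+\lambda\eta\wedge\lambda\xi\wedge\lambda\xi'.
\]
Thus $\bigwedge^3X$ is a holomorphic curve in the projective space of the orthogonal sum $(\C^3\otimes\bigwedge^2\C^3)\oplus\C$, the last summand being $\bigwedge^3(\lambda\C^3)$. Its first component lies in $X_0\otimes\bigwedge^2X_1$. If its last coordinate vanishes identically, then $\eta\in X_1$, and so $X=X_0\oplus\lambda X_1$.

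This curve is nonconstant by \eqref{eq:metric}, so it meets every hyperplane. \emph{Choose a point of $S^2$ at which the last coordinate vanishes.} Since $\psi^*h$ is a round metric, there is a stereographic coordinate $z$ centred at this point in which $\psi^*h=m(1+z\bar z)^{-2}dzd\bar z$ for some real $m>0$.

Take polynomial sections $\sigma$, $f$, $g$ of $\bigwedge^3X$, $X_0$, $\bigwedge^2X_1$, respectively, with no zeros in $\C$ and of unit length at $z=0$. Then
\[
\sigma=(\rho\,f\otimes g,\ q)
\]
for polynomials $\rho$ and $q$, and $q(0)=0$. The function $\log\|\sigma\|^2-m\log(1+z\bar z)$ is harmonic by \eqref{eq:metric}, and it equals $(\deg\sigma-m)\log|z|^2+O(1)$ near infinity. It is therefore bounded on one side, hence constant, hence zero. So $m=\deg\sigma$ and
\[
|\rho|^2\|f\|^2\|g\|^2+|q|^2=(1+z\bar z)^m.
\]
This is an identity of polynomials in $z$ and $\bar z$. Since $q(0)=0$, its terms free of $\bar z$ give
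\[
\rho(z)\overline{\rho(0)}\cdot\langle f(z),f(0)\rangle\cdot\langle g(z),g(0)\rangle=1.
\]
Each of the three polynomial factors must be constant. Consequently $|\rho|=1$ and $\langle f,f(0)\rangle=\langle g,g(0)\rangle=1$.

As $X_0\subset X_1$, there is a unitary basis $e_0,e_1,e_2$ with $f(0)=e_0$ and $g(0)=e_0\wedge e_1$. In this basis,
\[
f=e_0+ue_1+ve_2,\qquad g=e_0\wedge e_1+p\,e_0\wedge e_2+s\,e_1\wedge e_2,
\]
with polynomials $u,v,p,s$ vanishing at $0$. This proves \eqref{eq:identity}. The equations $f\wedge g=0$ and $f'\wedge g=0$ read $s=up-v$ and $v'=pu'$, whence $s'=up'$. Finally, if $u$ or $p$ were zero, then $v$ would be zero and $X_0$ would not be linearly full.
\end{proof}

\begin{remark}\label{rem:radial}
Suppose that $\Phi$ is a polynomial in $t=z\bar z$. By \eqref{eq:identity}, so is $|q|^2$. Then $q$ is zero or a monomial, because its highest term $q_iz^i$ and lowest term $q_jz^j$ produce the term $q_i\bar q_jz^i\bar z^j$ of $|q|^2$. Hence \emph{$\Phi$ and $(1+t)^m$ differ in at most one coefficient}. Also $\deg_t\Phi\le m$, since $0<\Phi\le(1+t)^m$ for $t\geq0$.
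\end{remark}

\section{Constantly curved minimal immersions of uniton number two}

\subsection{The totally unramified case}
The following is \cite[Theorem 5.5]{PR}.

\begin{theorem}\label{thm:main}
Let $\psi:S^2\to\U(3)$ be a constantly curved minimal immersion of uniton number two whose curve $X_0$ is totally unramified. Then $\psi$ is $S^1$-invariant and unitarily congruent to $\pi_{V_1^2}-\pi_{V_1^2}^\perp$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:normal}. For $f=(1,u,v)$, the polynomial $\det(f,f',f'')=(u')^2p'$ has no zeros, so $u'$ and $p'$ are nonzero constants. Thus
\begin{equation}\label{eq:linear}
u=az,\qquad p=bz,\qquad v=s=\tfrac12abz^2,\qquad ab\ne0.
\end{equation}
With $S=|a|^2+|b|^2$ and $P=\frac14|ab|^2$, we get
\[
\Phi=(1+|a|^2t+Pt^2)(1+|b|^2t+Pt^2)=1+St+6Pt^2+SPt^3+P^2t^4.
\]
By Remark \ref{rem:radial}, $m$ is $4$ or $5$. If $m=5$, the exceptional coefficient is that of $t^5$. Then $S=5$, $6P=10$ and $SP=10$, which is impossible.

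So $m=4$, and at most one of the equations
\[
6P=6,\qquad P^2=1,\qquad S=4,\qquad SP=4
\]
fails. One of the first two holds, so $P=1$. One of the last two holds, so $S=4$. Hence $\Phi=(1+t)^4$ and $q=0$, so $\psi$ is $S^1$-invariant.

Moreover $|a|^2=|b|^2=2$. After multiplying the basis vectors by suitable unimodular constants, $X_0=[1,\sqrt2z,z^2]=V_0^2$. Now \eqref{eq:inv} gives $\Psi_{-1}=-(\pi_{V_1^2}-\pi_{V_1^2}^\perp)$.
\end{proof}

\subsection{The general case}
The hypothesis on $X_0$ was used only to obtain \eqref{eq:linear}. We now show that \eqref{eq:linear} always holds.

\begin{theorem}\label{thm:general}
Every constantly curved minimal immersion $\psi:S^2\to\U(3)$ of uniton number two is $S^1$-invariant and unitarily congruent to $\pi_{V_1^2}-\pi_{V_1^2}^\perp$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:normal}, and write $\phi_i$ for the coefficient of $z^i$ in a polynomial $\phi$. Let $k,l\geq1$ be the orders of $u,p$ at $0$, and let $K,L$ be their degrees. By \eqref{eq:contact}, each of $v$, $s$ and $up$ has order $d=k+l$ and degree $D=K+L$.

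We first prove that $D=d$. The coefficient of $z^i\bar z^j$ in $\Phi$ is $c_{i,j}=\sum_\phi\phi_i\bar\phi_j$, where $\phi$ runs through
\[
1,\ u,\ p;\qquad v,\ s,\ up;\qquad us,\ vp,\ vs.
\]
The first three polynomials have degree less than $D$, and the last three have order greater than $d$. So only the middle three contribute to $c_{D,d}$, and \eqref{eq:contact} gives
\[
c_{D,d}=u_Kp_L\,\overline{u_kp_l}\,\Big(\frac{Kk}{Dd}+\frac{Ll}{Dd}+1\Big)\ne0.
\]
Only $vs$ has degree as large as $2D$, and its order is $2d$. Hence $c_{2D,2d}\ne0$ and $c_{2D,d}=0$. On the other hand, \eqref{eq:identity} gives $c_{i,j}=-q_i\bar q_j$ whenever $i\ne j$. If $D>d$, we obtain
\[
q_D\bar q_d\ne0,\qquad q_{2D}\bar q_{2d}\ne0,\qquad q_{2D}\bar q_d=0,
\]
a contradiction. Thus $D=d$, that is, $u=az^k$ and $p=bz^l$.

Now $\Phi$ is a polynomial in $t$ with at most seven terms, of exponents $0$, $k$, $l$, $d$, $d+k$, $d+l$ and $2d$. By Remark \ref{rem:radial}, $2d\le m\le7$. If $k=l=1$, then \eqref{eq:linear} holds and the proof of Theorem \ref{thm:main} applies.

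Otherwise $\{k,l\}=\{1,2\}$ and $m\in\{6,7\}$. Since \eqref{eq:contact} and \eqref{eq:identity} are symmetric under $(u,v)\leftrightarrow(p,s)$, we may take $k=1$ and $l=2$. With $\alpha=|a|^2$ and $\beta=|b|^2$,
\begin{align*}
\Phi&=\big(1+\alpha t+\tfrac19\alpha\beta t^3\big)\big(1+\beta t^2+\tfrac49\alpha\beta t^3\big)\\
&=1+\alpha t+\beta t^2+\tfrac{14}9\alpha\beta t^3+\tfrac49\alpha^2\beta t^4+\tfrac19\alpha\beta^2t^5+\tfrac4{81}\alpha^2\beta^2t^6.
\end{align*}
The coefficients $c_j$ of $t^j$ therefore satisfy
\[
c_3^2=49c_6,\qquad 9c_4=4c_1^2c_2.
\]
Both relations fail for the binomial coefficients $(6,15,20,15,6,1)$, and both fail for $(7,21,35,35,21,7)$. The two relations involve disjoint sets of indices, so $\Phi$ and $(1+t)^m$ differ in at least two coefficients. This contradicts Remark \ref{rem:radial}.
\end{proof}

\begin{remark}
Theorem \ref{thm:general} contains \cite[Corollary 5.6]{PR}, where $X$ is assumed to be totally unramified. Together with the three examples of uniton number one listed in \cite[Theorem 5.1]{PR}, it gives all constantly curved minimal immersions of $S^2$ into $\U(3)$.
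\end{remark}

\end{document}
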